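\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\def\ud{{\rm d}}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}

\begin{document}

\title{An elementary proof of norm inflation for the Camassa-Holm equation in $B^{1}_{\infty,1}(\mathbb{R})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo, Ye and Yin proved that the Camassa-Holm equation is ill-posed in the critical Besov space $B^1_{\infty,1}(\R)$, in the sense of norm inflation. We give a short proof of their theorem. The initial datum is a train of $n$ identical bumps of slope at most $\varepsilon$, packed into an interval of length $1/n$. A linear ordinary differential equation along the characteristics shows that, at all scales between $1/n^2$ and $1/n$, the solution has a corner at the left end of the train. Second differences at this one point give $\|u(t)\|_{B^1_{\infty,1}}\geq c\,\varepsilon^2t\ln n$ for every $t\in[0,1]$, whereas $\|u_0\|_{B^1_{\infty,1}}\leq C\varepsilon$. No product, commutator or transport estimate in Besov spaces is needed.
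\end{abstract}

\section{Introduction}

This paper is about the Cauchy problem for the Camassa-Holm (CH) equation \cite{ch},
\begin{equation}\label{ch}
\left\{\begin{array}{l}
u_t-u_{xxt}+3uu_{x}=2u_{x}u_{xx}+uu_{xxx},\qquad t>0,\ x\in\R,\\
u(0,x)=u_0(x),\qquad x\in\R,
\end{array}\right.
\end{equation}
an integrable model of shallow water waves. As usual, we invert $1-\partial_{xx}$ and understand the equation as
\begin{equation}\label{nonch}
u_t+uu_x+P_x=0,\qquad P=P[u]:=\tfrac12e^{-|\cdot|}*\big(u^2+\tfrac12u_x^2\big).
\end{equation}

Local well-posedness in $H^s(\R)$, $s>\frac32$, is due to Li and Olver \cite{lio}. Danchin \cite{d1,d2} developed the theory in Besov spaces and reached the critical space $B^{3/2}_{2,1}$, and Ye, Yin and Guo \cite{yyg} treated $B^{1+1/p}_{p,1}$ for all $p<\infty$. In the other direction, Guo, Liu, Molinet and Yin \cite{glmy} obtained norm inflation in $B^{1+1/p}_{p,r}$ for $1\leq p\leq\infty$ and $r>1$; see \cite{zy} for a recent counterpart in Triebel-Lizorkin spaces. In those spaces a small datum can have a large negative slope, so that the wave breaks quickly. This cannot happen in $B^1_{\infty,1}$, which embeds in the Lipschitz space $\mathcal{C}^{0,1}$. That endpoint was settled by Guo, Ye and Yin.

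\begin{theo}[See {\cite[Theorem 1.5]{gyy}}]\label{ill}
There is a constant $C$ such that, for each sufficiently large integer $N$, some $u_0\in\mathcal{C}^\infty(\R)$ has the following properties:
\begin{itemize}
\item[{\rm(1)}] $\|u_0\|_{B^1_{\infty,1}}\leq CN^{-\frac1{10}}$;
\item[{\rm(2)}] for some $0<T\leq2N^{-\frac12}$, problem \eqref{ch} has exactly one solution $u\in\mathcal{C}([0,T];\mathcal{C}^\infty(\R))$;
\item[{\rm(3)}] $\|u(t_0)\|_{B^1_{\infty,1}}\geq\ln N$ for some $t_0\in[0,T]$.
\end{itemize}
\end{theo}

Here and below, $\mathcal{C}^\infty(\R)$ is the space of smooth functions that are bounded together with each of their derivatives. Some growth condition is needed in any discussion of uniqueness, since $te^x$ satisfies \eqref{ch} with zero datum.

The proof in \cite{gyy} starts from a datum for which $u_{0x}^2$ is large in $B^0_{\infty,1}$. The difficulty is to show that this largeness survives the evolution, in a space that is not an algebra. It is overcome by a contradiction argument that uses commutator estimates for the dyadic blocks, a second transport equation for $\partial_x(1-\partial_{xx})^{-1}u_x^2$, and an auxiliary space with a logarithmic weight. Li, Yu, Guo and Zhu \cite{lygz} extended the result to $B^1_{p,1}\cap\mathcal{C}^{0,1}$ with $2<p\leq\infty$, and Li, Yu and Zhu \cite{lyz} proved it on the torus. Their arguments dispense with the auxiliary space, but keep the other steps.

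We avoid this difficulty by propagating no Besov norm at all. Fix a function $\phi\in\mathcal{C}_c^\infty(\R)$ with
\[
{\rm supp}\,\phi\subset(0,1),\qquad 0\leq\phi\leq1,\qquad|\phi'|\leq1,\qquad|\phi''|\leq1,\qquad\kappa:=\int_0^1\phi'(x)^2\,\ud x>0,
\]
and consider the train of $n$ bumps
\begin{equation}\label{u0}
u_0(x)=\frac{\varepsilon}{n^2}\sum_{k=0}^{n-1}\phi(n^2x-k).
\end{equation}
Theorem \ref{ill} follows from the next statement by taking $\varepsilon=N^{-\frac1{10}}$, $n=2^N$ and $t=N^{-\frac12}$.

\begin{theo}\label{main}
There are constants $c,C,n_0>0$ such that, for all $\varepsilon\in(0,1]$ and all integers $n\geq n_0$, the datum \eqref{u0} has the following properties:
\begin{itemize}
\item[{\rm(1)}] $\|u_0\|_{B^1_{\infty,1}}\leq C\varepsilon$;
\item[{\rm(2)}] problem \eqref{ch} has a solution $u\in\mathcal{C}^1([0,1];H^\infty(\R))$ with $|u_x|\leq8\varepsilon$, and for each $T\in(0,1]$ it is the only solution in $\mathcal{C}([0,T];\mathcal{C}^\infty(\R))$;
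\item[{\rm(3)}] $\|u(t)\|_{B^1_{\infty,1}}\geq c\,\varepsilon^2t\ln n$ for every $t\in[0,1]$.
\end{itemize}
\end{theo}

The idea is as follows. The support of $u_0$ is short, so the conserved $H^1$ norm is small, and the nonlocal term can be neglected in the equation for $u_x$. What is left is the Hunter-Saxton equation, which is solved explicitly along characteristics. Across each bump, the solution at time $t$ rises by about $\frac t2\int u_{0x}^2$, the integral being taken over that bump. Thus $u(t)$ is almost flat to the left of the train and climbs along the train with mean slope of order $\varepsilon^2t$. Each dyadic scale at which this corner is visible contributes $c\,\varepsilon^2t$ to the norm.

\begin{rema}
The source of the inflation is the one found in \cite{gyy}: if the amplitude of a rapid oscillation jumps, then so does the local mean of its square. The tools are also known. The explicit solution of the Hunter-Saxton equation goes back to \cite{hs}; it was recently used in \cite{gh} to prove ill-posedness of that equation through wave breaking. The square root of the Jacobian of the flow was taken as the unknown by Lenells \cite{len} for the Hunter-Saxton equation and by Lee \cite{lee} for the CH equation. Lemma \ref{besov} is classical: it consists of an interpolation inequality and the easy half of the description of Besov spaces by finite differences \cite[Chapter 2]{book}. Our contribution is to concentrate the datum and to test the norm at one point, so that a pointwise estimate along characteristics is enough. The positive results of \cite{gyy}, for data in subsets of $B^1_{\infty,1}$, are neither used nor reproved here.
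\end{rema}

Section 2 states the two standard results that we quote and proves two inequalities for the $B^1_{\infty,1}$ norm. Section 3 describes smooth solutions of small energy on the time interval $[0,1]$. Section 4 proves Theorems \ref{main} and \ref{ill}.

\section{Preliminaries}

Let $(\Delta_j)_{j\geq-1}$ be the nonhomogeneous Littlewood-Paley blocks, as in \cite{book}. For $1\leq r\leq\infty$,
\[
\|f\|_{B^1_{\infty,r}}=\big\|\big(2^j\|\Delta_jf\|_{L^\infty}\big)_{j\geq-1}\big\|_{\ell^r}.
\]
We write $H^\infty=\bigcap_sH^s$ and
\[
\delta_h^2f(x)=f(x+h)+f(x-h)-2f(x).
\]
The positive constants $c$ and $C$ depend only on $\phi$ and on the dyadic partition of unity.

\begin{prop}[Bernstein's inequalities, see {\cite[Chapter 2]{book}}]\label{berns}
For $f\in L^\infty(\R)$ and $j\geq-1$,
\[
\|\Delta_jf\|_{L^\infty}\leq C\|f\|_{L^\infty},\qquad\|\partial_{xx}\Delta_jf\|_{L^\infty}\leq C4^j\|\Delta_jf\|_{L^\infty}.
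\]
For $j\geq0$ one also has $\|\Delta_jf\|_{L^\infty}\leq C4^{-j}\|\partial_{xx}\Delta_jf\|_{L^\infty}$.
\end{prop}

\begin{prop}[See \cite{lio,d1} and {\cite[Chapter 3]{book}}]\label{local}
For $u_0\in H^\infty(\R)$, problem \eqref{ch} has a maximal solution $u\in\mathcal{C}^1([0,T^*);H^\infty(\R))$ with $0<T^*\leq\infty$. The energy $\int_\R(u^2+u_x^2)\,\ud x$ is constant in time. If $T^*<\infty$, then $u_x$ is unbounded on $[0,T^*)\times\R$.
\end{prop}

The next lemma contains all that we need to know about the Besov norm.

\begin{lemm}\label{besov}
For $f\in\mathcal{C}^\infty(\R)$, $\lambda\geq1$ and $x\in\R$,
\begin{align}
\|f\|_{B^1_{\infty,1}}&\leq C\big(\lambda\|f\|_{L^\infty}+\lambda^{-1}\|f''\|_{L^\infty}\big),\label{upper}\\
\int_0^\infty|\delta_h^2f(x)|\,\frac{\ud h}{h^2}&\leq C\|f\|_{B^1_{\infty,1}}.\label{lower}
\end{align}
\end{lemm}

\begin{proof}
By Proposition \ref{berns}, the term $2^j\|\Delta_jf\|_{L^\infty}$ is at most $C2^j\|f\|_{L^\infty}$ when $2^j\leq\lambda$, and at most $C2^{-j}\|f''\|_{L^\infty}$ when $2^j>\lambda$. Summing over $j$ gives \eqref{upper}.

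The series $f=\sum_j\Delta_jf$ converges uniformly. Applying $|\delta_h^2g|\leq\min\{4\|g\|_{L^\infty},h^2\|g''\|_{L^\infty}\}$ to each block, we get
\begin{equation}\label{blocks}
|\delta_h^2f(x)|\leq C\sum_{j\geq-1}\min\{1,4^jh^2\}\|\Delta_jf\|_{L^\infty}.
\end{equation}
Since $\int_0^\infty\min\{1,4^jh^2\}h^{-2}\,\ud h=2^{j+1}$, this gives \eqref{lower}.
\end{proof}

\section{Smooth solutions of small energy}

For a solution $u$ given by Proposition \ref{local}, define the flow $y$ and the Lagrangian velocity $U$ by
\[
y_t(t,\xi)=u\big(t,y(t,\xi)\big)=:U(t,\xi),\qquad y(0,\xi)=\xi.
\]
Each $y(t,\cdot)$ is an increasing diffeomorphism of $\R$, with $y_\xi=\exp\int_0^tu_x\circ y\,\ud s$. Since $P_{xx}=P-u^2-\frac12u_x^2$, differentiating \eqref{nonch} in $x$ gives
\begin{equation}\label{slope}
u_{xt}+uu_{xx}+\tfrac12u_x^2=u^2-P.
\end{equation}

\begin{lemm}\label{flow}
Let $u_0\in H^\infty(\R)$ satisfy $\|u_0'\|_{L^\infty}\leq1$ and $\E:=\int_\R\big(u_0^2+(u_0')^2\big)\,\ud x\leq1$. Then $T^*>1$, and on $[0,1]\times\R$ we have
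\begin{gather}
\tfrac1{16}\leq y_\xi\leq4,\qquad|u_x|\leq4\big(\|u_0'\|_{L^\infty}+\E\big),\label{jac}\\
\Big|U_\xi(t,\xi)-u_0'(\xi)-\frac t2\,u_0'(\xi)^2\Big|\leq3\E t.\label{key}
\end{gather}
For each $T\in(0,1]$, there is no other solution in $\mathcal{C}([0,T];\mathcal{C}^\infty(\R))$.
\end{lemm}

\begin{proof}
Let $t\leq1$ and $t<T^*$. Conservation of energy gives
\[
0\leq u^2=\int_{-\infty}^xuu_x-\int_x^\infty uu_x\leq\frac\E2,\qquad0\leq P\leq\frac\E2,
\]
so $|u^2-P|\leq\E/2$. Set $q=\sqrt{y_\xi}>0$. Then $q_t=\frac12(u_x\circ y)\,q$. Differentiating once more and using \eqref{slope}, we obtain the linear equation
\[
q_{tt}=\tfrac12\big((u^2-P)\circ y\big)\,q,\qquad q(0,\xi)=1,\qquad q_t(0,\xi)=\tfrac12u_0'(\xi).
\]
In particular $|q_{tt}|\leq\E q/4$. By Taylor's formula, $M=\max_{0\leq s\leq t}q(s,\xi)$ satisfies $M\leq\frac32+\frac18M$. Hence $q\leq2$ and $|q_{tt}|\leq\E/2$. Integrating in time,
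\begin{equation}\label{q}
\big|2q_t-u_0'\big|\leq\E t,\qquad\Big|q-1-\frac t2u_0'\Big|\leq\frac{\E t^2}4.
\end{equation}
The second inequality gives $q\geq\frac14$. Since $y_\xi=q^2$ and $u_x\circ y=2q_t/q$, we obtain \eqref{jac}, and then $T^*>1$ by Proposition \ref{local}. Moreover $U_\xi=y_{\xi t}=2qq_t$, so
\[
U_\xi-u_0'-\frac t2(u_0')^2=q\,(2q_t-u_0')+u_0'\Big(q-1-\frac t2u_0'\Big),
\]
and \eqref{key} follows from \eqref{q}.

For uniqueness, let $v\in\mathcal{C}([0,T];\mathcal{C}^\infty(\R))$ be a solution with the same datum, and put $z=u-v$ and $Q=P[u]-P[v]$. By \eqref{nonch} and \eqref{slope},
\[
(\partial_t+u\partial_x)z=-v_xz-Q_x,\qquad(\partial_t+u\partial_x)z_x=(u+v-v_{xx})z-\tfrac12(u_x+v_x)z_x-Q.
\]
Let $Z(t)=\|z(t)\|_{L^\infty}+\|z_x(t)\|_{L^\infty}$. The kernel $e^{-|x|}$ and its derivative are integrable, so both right-hand sides are at most $KZ(t)$ in absolute value, for some constant $K=K(u,v)$. Integrating along $y$ gives $Z(t)\leq2K\int_0^tZ(s)\,\ud s$, and $Z=0$ by Gronwall's lemma.
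\end{proof}

\section{Ill-posedness}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{main}}]
Let $n\geq n_0:=6144/\kappa$. Since $\kappa\leq1$, we have $n\geq2$. The bumps in \eqref{u0} have disjoint supports contained in $(0,\frac1n)$, so
\[
0\leq u_0\leq\frac\varepsilon{n^2},\qquad|u_0'|\leq\varepsilon,\qquad|u_0''|\leq\varepsilon n^2,\qquad\E\leq\frac{2\varepsilon^2}n\leq\varepsilon.
\]
Hence (1) follows from \eqref{upper} with $\lambda=n^2$, and (2) follows from Lemma \ref{flow}.

We turn to (3). If $n^{-2}\leq s\leq n^{-1}$, then $[0,s]$ contains at least $\lfloor n^2s\rfloor\geq\frac12n^2s$ complete bumps. Each of them contributes $\kappa\varepsilon^2n^{-2}$ to the integral of $(u_0')^2$. Therefore
\begin{equation}\label{mass}
\int_0^s(u_0')^2\,\ud\xi\geq\frac\kappa2\,\varepsilon^2s\qquad\text{for }n^{-2}\leq s\leq n^{-1}.
\end{equation}

Fix $t\in[0,1]$ and put $x_0=y(t,0)$. Given $h\in[4n^{-2},4n^{-1}]$, define $a,b>0$ by
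\[
y(t,a)=x_0+h,\qquad y(t,-b)=x_0-h.
\]
By \eqref{jac}, both $a$ and $b$ lie in $[\frac h4,16h]$. Since $u_0$ vanishes on $(-\infty,0]$, estimate \eqref{key} gives
\[
\delta_h^2u(t,x_0)=\int_0^aU_\xi\,\ud\xi-\int_{-b}^0U_\xi\,\ud\xi
\geq u_0(a)+\frac t2\int_0^a(u_0')^2\,\ud\xi-3\E t(a+b).
\]
On the right, the first term is nonnegative. The second is at least $\frac\kappa{16}\varepsilon^2th$, by \eqref{mass} with $s=\frac h4\leq a$. Finally,
\[
3\E t(a+b)\leq96\,\E th\leq\frac{192}n\,\varepsilon^2th\leq\frac\kappa{32}\,\varepsilon^2th.
\]
We have thus found the corner:
\begin{equation}\label{corner}
\delta_h^2u(t,x_0)\geq\frac\kappa{32}\,\varepsilon^2th\qquad\text{for }4n^{-2}\leq h\leq4n^{-1}.
\end{equation}
Inserting this in \eqref{lower}, we conclude that
\[
C\|u(t)\|_{B^1_{\infty,1}}\geq\frac\kappa{32}\,\varepsilon^2t\int_{4/n^2}^{4/n}\frac{\ud h}h=\frac\kappa{32}\,\varepsilon^2t\ln n.\qedhere
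\]
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{ill}}]
Apply Theorem \ref{main} with $\varepsilon=N^{-\frac1{10}}$ and $n=2^N$, and take $T=t_0=N^{-\frac12}$. Properties (1) and (2) hold as soon as $2^N\geq n_0$. For large $N$ we also have
\[
\|u(t_0)\|_{B^1_{\infty,1}}\geq c\,N^{-\frac15}N^{-\frac12}N\ln2=(c\ln2)\,N^{\frac3{10}}\geq\ln N.\qedhere
\]
\end{proof}

\begin{rema}
The same solutions become large in each of the weaker norms $B^1_{\infty,r}$, $1<r<\infty$. Indeed, \eqref{blocks} with $h=2^{-k}$ reads
\[
2^k|\delta^2_{2^{-k}}u(t,x_0)|\leq C\sum_{j\geq-1}2^{-|j-k|}\,2^j\|\Delta_ju(t)\|_{L^\infty}.
\]
By \eqref{corner}, the left-hand side is at least $\frac\kappa{32}\varepsilon^2t$ for at least $\lfloor\log_2n\rfloor$ integers $k$. Young's inequality in $\ell^r$ then yields
\[
\|u(t)\|_{B^1_{\infty,r}}\geq c\,\varepsilon^2t\,(\ln n)^{\frac1r},\qquad0\leq t\leq1,
\]
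although the slope of $u$ never exceeds $8\varepsilon$ in absolute value on this time interval.
\end{rema}

\end{document}
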